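\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\SRP}{\textsc{SRP}}
\newtheorem{obs}{Observation}

\begin{document}

\title{A short proof of the trichotomy for shortest reconfiguration
paths in Boolean formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two satisfying assignments of a Boolean formula are adjacent if they
differ in one variable. Mouawad, Nishimura, Pathak, and Raman proved
that, for each class of formulas in Schaefer's framework, finding a
shortest path between two given satisfying assignments is in P,
NP-complete, or PSPACE-complete. Most of their proof concerns the
polynomial-time case, where they reorder flip sequences to obtain
partial orders on flips and then run a recursive algorithm on these
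orders.

We give a proof that needs no reordering, partial orders, or recursion.
It shows that variables that can be avoided one at a time can all be
avoided at once. A greedy procedure identifies these variables, and the
same procedure, run on the remaining ones, returns a shortest path.
\end{abstract}

\section{Introduction}

In a \emph{reconfiguration} problem, one feasible solution has to be
turned into another by small changes, without losing feasibility on the
way~\cite{Ito,Nishimura}. For a Boolean formula $\phi$, the feasible
solutions are the satisfying assignments, and a change is a \emph{flip}
of one variable. The satisfying assignments thus induce a subgraph of
the hypercube, called the \emph{reconfiguration graph} of $\phi$.

Mouawad, Nishimura, Pathak, and Raman~\cite{MNPR} determined the
complexity of finding shortest paths in this graph for every finite set
of allowed constraints. We give a simpler proof of their trichotomy,
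stated as Theorem~\ref{thm:main} below.

\section{Background and motivation}

\subsubsection{Reconfiguration in Schaefer's framework}
Schaefer~\cite{Schaefer} classified satisfiability problems by the
relations from which their clauses are built. In this setting, Gopalan
et al.~\cite{GKMP} showed that \emph{st-connectivity}, the question of
whether two given solutions are joined by any path, is in P for the
\emph{tight} sets of relations and PSPACE-complete for all others.
Schwerdtfeger~\cite{Schwerdtfeger} corrected the definition of
tightness to account for variables repeated within a clause.

\subsubsection{Shortest paths and the earlier proof}
Mouawad et al.\ split the tight sets into the \emph{navigable} ones, for
which shortest paths can be found in polynomial time, and the rest, for
which the problem is NP-complete. The navigable case is the difficult
one, because a shortest path may have to flip variables on which its
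endpoints agree.

Their treatment of this case takes ten lemmas (we refer throughout to
the arXiv version of~\cite{MNPR}). By swapping consecutive flips, they
show that the sets of $0$-to-$1$ flips that can be performed from a
given solution form a distributive lattice. They represent the lattice
by a partial order, and assemble the order for a formula from the
orders for its clauses. Their algorithm moves both endpoints along
these orders and recurses. We are not aware of a simpler proof in the
later literature.

\subsubsection{What is new and what is borrowed}
We make two changes. First, the definition of navigability allows
variables to be identified, so it can be applied to whole blocks of
variables of the formula. One such application replaces the arguments
by repeated swapping. Second, we never determine the order in which
flips must occur. We only ask which variables every path must use, so
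that the lower bound on the length holds by definition.

Lemmas~\ref{lem:bij} and~\ref{lem:climb} are essentially due to Gopalan
et al.~\cite{GKMP,Schwerdtfeger}. Up to exchanging $0$ and $1$,
Lemma~\ref{lem:union} is the closure property by which
Kimura~\cite{Kimura} characterizes OR-free relations. From~\cite{MNPR}
we take the NP-hardness gadget and the idea that a shortest path passes
through a least common ancestor of its endpoints. Our
Lemma~\ref{lem:cancel} is a block version of their Lemma~5, and our
Lemma~\ref{lem:meet} takes the place of their Lemma~8 on intersections.
All of these statements are proved below. We quote only the
NP-completeness of \textsc{Vertex Cover}~\cite{Karp}, Savitch's
theorem~\cite{Savitch}, and, exactly as in~\cite{MNPR}, the
PSPACE-hardness of st-connectivity.

\section{Computing shortest reconfiguration paths}

\subsection{Preliminaries}

A $k$-ary \emph{relation} is a set $R\subseteq\{0,1\}^k$. A
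\emph{restriction} of $R$ is a relation of the form
\[
\{(y_1,\dots,y_r)\in\{0,1\}^r : (\xi_1,\dots,\xi_k)\in R\},
\]
where each $\xi_j$ is one of the symbols $0,1,y_1,\dots,y_r$. Symbols
may be repeated or left unused.

Fix a finite set $\Sc$ of relations. A \emph{CNF($\Sc$) formula} $\phi$
on a set $V$ of $n$ variables is a conjunction of \emph{clauses}
$R(\xi_1,\dots,\xi_k)$, with $R\in\Sc$ and $\xi_j\in V\cup\{0,1\}$. Each
clause, viewed as a relation on all of $V$, is thus a restriction of a
member of $\Sc$. A \emph{solution} is a satisfying assignment. We
identify an assignment with the set of variables that it sets to $1$,
and we write $a+x$ for $a\cup\{x\}$ and $a-x$ for $a\setminus\{x\}$.

\begin{definition}\label{def:relations}
A relation $R$ is
\begin{itemize}
\item \emph{OR-free} if $\{0,1\}^2\setminus\{00\}$ is not a restriction
of $R$;
\item \emph{NAND-free} if $\{0,1\}^2\setminus\{11\}$ is not a
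restriction of $R$;
\item \emph{Horn-free} if $\{0,1\}^3\setminus\{011\}$ is not a
restriction of $R$;
\item \emph{dual-Horn-free} if $\{0,1\}^3\setminus\{100\}$ is not a
restriction of $R$;
\item \emph{componentwise bijunctive} if, for every restriction of $R$,
each connected component of the subgraph of the hypercube that it
induces is the solution set of a 2CNF formula.
\end{itemize}
We say that $\Sc$ has one of these properties if all of its members do.
\end{definition}

These are the classes of~\cite{MNPR}; for the first, second, and last
of them, Schwerdtfeger adds the word ``safely''. Allowing unused
variables in restrictions does not change them: the four forbidden
relations depend on all their coordinates, and an unused variable only
multiplies each component by $\{0,1\}$.

\begin{definition}
The set $\Sc$ is \emph{tight} if it is OR-free, NAND-free, or
componentwise bijunctive. It is \emph{navigable} if it is OR-free and
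Horn-free, or NAND-free and dual-Horn-free, or componentwise bijunctive.
\end{definition}

Exchanging $0$ and $1$ everywhere preserves reconfiguration graphs up to
isomorphism. It exchanges OR-free with NAND-free and Horn-free with
dual-Horn-free, and it preserves componentwise bijunctivity. We refer to
this symmetry as \emph{duality}.

An instance of $\SRP(\Sc)$ consists of a CNF($\Sc$) formula $\phi$,
solutions $s$ and $t$, and an integer $\ell$ written in binary. The
question is whether the reconfiguration graph $G$ of $\phi$ has an
$s$--$t$ path of length at most $\ell$.

\begin{theorem}[Mouawad et al.~\cite{MNPR}]\label{thm:main}
If $\Sc$ is navigable, then $\SRP(\Sc)$ is in P, and a shortest path,
when there is one, can be found in polynomial time. If $\Sc$ is tight
but not navigable, then $\SRP(\Sc)$ is NP-complete. If $\Sc$ is not
tight, then $\SRP(\Sc)$ is PSPACE-complete.
\end{theorem}

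\subsection{The hard cases}

If $\Sc$ is not tight, then it is PSPACE-complete to decide whether two
given solutions of a given CNF($\Sc$) formula are
connected~\cite{GKMP,Schwerdtfeger}. This is the case $\ell=2^n$ of
$\SRP(\Sc)$, which is therefore PSPACE-hard. It lies in
$\mathrm{NPSPACE}=\mathrm{PSPACE}$, since a path can be guessed while
storing only the current solution and a counter. This proves the last
part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:np}
If $\Sc$ is tight but not navigable, then $\SRP(\Sc)$ is NP-complete.
\end{theorem}

\begin{proof}
By duality, we may assume that $\Sc$ is NAND-free and not
dual-Horn-free. Connected solutions are then at distance at most $2n$,
by Lemma~\ref{lem:climb} below, so the problem is in NP.

For hardness we use the gadget of~\cite{MNPR}. As $\Sc$ is not
dual-Horn-free, any disjunction $\overline{x}\vee y\vee z$ can be
written as a CNF($\Sc$) clause. Given a graph with edge set $E$, take a
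variable $x_v$ for each vertex $v$. For each edge $e=uv$, take two
variables $y_e,z_e$ and the clauses
\[
(\overline{z_e}\vee y_e\vee x_u)\quad\text{and}\quad
(\overline{y_e}\vee z_e\vee x_v).
\]
Both clauses hold when $y_e=z_e$, so $s=\emptyset$ and
$t=\{y_e,z_e:e\in E\}$ are solutions.

A vertex cover $D$ gives an $s$--$t$ path of length $2|E|+2|D|$. First
add $x_v$ for all $v\in D$. Next, for each edge $e=uv$, add $z_e$ and
then $y_e$ if $u\in D$, and add them in the opposite order otherwise.
Finally, remove the variables $x_v$.

Conversely, take an $s$--$t$ path, and let $D$ be the set of vertices
$v$ such that $x_v$ is flipped on it. The path has length at least
$2|E|+2|D|$. For each edge $e=uv$, it visits a solution with
$y_e\neq z_e$, and this solution contains $x_u$ or $x_v$. So $D$ is a
vertex cover. Hence there is a vertex cover of size at most $k$ if and
only if there is a path of length at most $2|E|+2k$.
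\qed
\end{proof}

\subsection{The polynomial-time algorithm for navigable formulas}

Throughout this section, $\phi$ is a CNF($\Sc$) formula with
reconfiguration graph $G$. We first dispose of the componentwise
bijunctive case.

\begin{lemma}\label{lem:bij}
Let $\Sc$ be componentwise bijunctive, and let $s\neq t$ be connected
solutions. Then some neighbour of $s$ in $G$ is closer to $t$ in Hamming
distance.
\end{lemma}

\begin{proof}
On an $s$--$t$ path, consider the first flip of a variable $x$ on which
$s$ and $t$ differ, and let $v$ be the solution just after it. The
coordinatewise majority of $s,t,v$ is $s$ with $x$ flipped. For each
clause of $\phi$, the assignments $s,t,v$ lie in one component of the
relation defined by that clause. This component is defined by a 2CNF
formula, so it contains their majority: of three assignments satisfying
a disjunction of two literals, two satisfy the same literal. Thus the
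majority is a solution.
\qed
\end{proof}

In this case, then, we move to such a neighbour for as long as one
exists. We never leave the component of $s$, so we reach $t$ exactly
when $s$ and $t$ are connected. The number of flips is then the Hamming
distance, which is optimal. By duality, it remains to treat sets $\Sc$
that are NAND-free and dual-Horn-free.

\subsubsection{Notation}
For $W\subseteq V$, let $G_W$ be the subgraph of $G$ induced by the
solutions contained in $W$. A \emph{climb in $W$} starts at a solution
$v\subseteq W$ and adds variables of $W$ one at a time, in any order
that keeps the current set a solution, until none can be added. A climb
can be computed with $O(n^2)$ evaluations of $\phi$.

\subsubsection{Overview of the algorithm}
Call $W$ \emph{sufficient} if $G_W$ contains an $s$--$t$ path.
NAND-freeness implies that two climbs decide whether $W$ is sufficient.
Dual-Horn-freeness implies that sufficient sets are closed under
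intersection. The algorithm finds the least sufficient set and climbs in
it from both $s$ and $t$. The hypotheses on $\Sc$ are used through the
following observation.

\begin{obs}\label{obs:blocks}
Let $w,B_1,\dots,B_r$ be pairwise disjoint subsets of $V$, and for
$\alpha\in\{0,1\}^r$ put $w_\alpha=w\cup\bigcup_{i:\alpha_i=1}B_i$. If
$w_\alpha$ is a solution for every $\alpha\neq\beta$ and $w_\beta$ is
not, then $\{0,1\}^r\setminus\{\beta\}$ is a restriction of a member of
$\Sc$.
\end{obs}

\begin{proof}
Take a clause violated by $w_\beta$. In it, replace the variables of $w$
by $1$, those of each $B_i$ by $y_i$, and all others by $0$. The
resulting restriction contains $\alpha$ exactly when $w_\alpha$
satisfies the clause, that is, when $\alpha\neq\beta$.
\qed
\end{proof}

\subsubsection{Climbs for NAND-free relations}
The next two lemmas assume only that $\Sc$ is NAND-free.

\begin{lemma}\label{lem:union}
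If $a$, $b$, and $a\cap b$ are solutions, then so is $a\cup b$.
\end{lemma}

\begin{proof}
Otherwise, Observation~\ref{obs:blocks} with $w=a\cap b$ and blocks
$a\setminus b$, $b\setminus a$ gives the restriction
$\{0,1\}^2\setminus\{11\}$.
\qed
\end{proof}

\begin{lemma}\label{lem:climb}
Let $v\subseteq W$ be a solution. All climbs from $v$ in $W$ end at the
same solution $\tp_W(v)$, namely the union of the solutions in the
component of $v$ in $G_W$. Consequently, solutions $u,v\subseteq W$ are
connected in $G_W$ if and only if $\tp_W(u)=\tp_W(v)$, and then their
distance is at most $2n$.
\end{lemma}

\begin{proof}
Let a climb end at $m$. Then $m$ belongs to the component of $v$. If
some solution in this component is not a subset of $m$, then a path in
$G_W$ from $m$ to that solution has a step from $a$ to $a+x$ with
$a\subseteq m$ and $x\in W\setminus m$. Since $m\cap(a+x)=a$,
Lemma~\ref{lem:union} shows that $m+x$ is a solution. So the climb could
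not have ended at $m$.

Thus $\tp_W(v)$ depends only on the component of $v$. If
$\tp_W(u)=\tp_W(v)$, then two climbs, of at most $n$ steps each, join
$u$ to $v$.
\qed
\end{proof}

\subsubsection{Climbs for dual-Horn-free relations}
From here on, $\Sc$ is both NAND-free and dual-Horn-free.

\begin{lemma}\label{lem:cancel}
Let $x\notin a\cup b$. If $a$, $b$, $a\cap b$, $a+x$, and $b+x$ are
solutions, then so is $(a\cap b)+x$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:union}, applied to $a,b$ and to $a+x,b$, shows that
$a\cup b$ and $(a\cup b)+x$ are solutions. Take $w=a\cap b$ and the
blocks $\{x\}$, $a\setminus b$, $b\setminus a$. The seven solutions now
known are the sets $w_\alpha$ with $\alpha\neq100$. If $w_{100}=w+x$
were not a solution, Observation~\ref{obs:blocks} would give the
restriction $\{0,1\}^3\setminus\{100\}$.
\qed
\end{proof}

\begin{lemma}\label{lem:meet}
For every solution $v\subseteq U\cap W$,
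\[
\tp_{U\cap W}(v)=\tp_U(v)\cap\tp_W(v).
\]
\end{lemma}

\begin{proof}
Put $w=\tp_{U\cap W}(v)$, $p=\tp_U(v)$, and $q=\tp_W(v)$. Since $w$ is
connected to $v$ in both $G_U$ and $G_W$, Lemma~\ref{lem:climb} gives a
climb from $w$ to $p$ and a climb from $w$ to $q$. In particular,
$w\subseteq p\cap q$.

Suppose that $w\neq p\cap q$. Then the climb to $p$ adds a variable of
$q$. Let the first step that does so go from $a$ to $a+x$, so that
$a\cap q=w$. The climb to $q$ also adds $x$, say in a step from $b$ to
$b+x$. As $w\subseteq b\subseteq q$, we have $a\cap b=w$, and so $w+x$
is a solution by Lemma~\ref{lem:cancel}. But $x\in p\cap q\subseteq
U\cap W$, so a climb in $U\cap W$ could not have ended at $w$.
\qed
\end{proof}

\subsubsection{Efficiently computing the shortest reconfiguration path}
Algorithm~\ref{alg:main} tests each variable separately and discards all
those that some $s$--$t$ path avoids.

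\begin{algorithm}
\caption{\textsc{ShortestPath}$(\phi,s,t)$, for $\Sc$ NAND-free and
dual-Horn-free}
\label{alg:main}
\begin{algorithmic}[1]
\STATE If $\tp_V(s)\neq\tp_V(t)$, return ``not connected''.
\STATE Let $N$ consist of $s\cup t$ and every $x\notin s\cup t$ with
$\tp_{V-x}(s)\neq\tp_{V-x}(t)$.
\STATE Return a climb from $s$ in $N$, followed by the reverse of a
climb from $t$ in $N$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
Let $\Sc$ be NAND-free and dual-Horn-free. Using $O(n^3)$ evaluations of
$\phi$, Algorithm~\ref{alg:main} returns a shortest $s$--$t$ path or
correctly reports that there is no path.
\end{theorem}

\begin{proof}
The algorithm performs $O(n)$ climbs, which gives the bound on the
evaluations. By Lemma~\ref{lem:climb}, a set $W$ is sufficient if and
only if $s\cup t\subseteq W$ and $\tp_W(s)=\tp_W(t)$. So Step~1 is
correct, and we may assume that $V$ is sufficient. Moreover, $x\in N$ if
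and only if $V-x$ is not sufficient.

By Lemma~\ref{lem:meet}, the intersection of two sufficient sets is
sufficient. The set $N$ is the intersection of $V$ and the sufficient
sets $V-x$ with $x\notin N$, so it is sufficient. Hence the two climbs
of Step~3 end at the same solution $m\subseteq N$. Together they lead
from $s$ to $t$ in
\[
|m\setminus s|+|m\setminus t|\;\le\;|N\setminus s|+|N\setminus t|
\]
flips.

On the other hand, for each $x\in N$, every $s$--$t$ path visits a
solution containing $x$, because $V-x$ is not sufficient. Every such
path therefore flips each variable of $N\setminus s$ from $0$ to $1$ and
each variable of $N\setminus t$ from $1$ to $0$. Its length is at least
$|N\setminus s|+|N\setminus t|$.
\qed
\end{proof}

Together with duality and Lemma~\ref{lem:bij}, this settles all
navigable sets and completes the proof of Theorem~\ref{thm:main}.

\section{Final remarks}

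The proof of Theorem~\ref{thm:poly} gives a formula for the distance
between connected solutions: it is their Hamming distance plus twice the
number of variables on which they agree but which every path between
them flips. By duality and Lemma~\ref{lem:bij}, this holds for all
navigable formulas. The algorithms only evaluate $\phi$ and never look
at its clauses.

Sufficient sets also show where the boundary between P and
NP-completeness comes from. For any NAND-free formula,
Lemma~\ref{lem:climb} reduces the shortest path problem to finding a
sufficient set of minimum size. When $\Sc$ is also dual-Horn-free, these
sets are closed under intersection, so there is only one minimal set.
When it is not, they can encode the vertex covers of an arbitrary graph,
as in Theorem~\ref{thm:np}.

\end{document}
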